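\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\inlaw}{\ \stackrel{\mathcal{L}}{\Longrightarrow}\ }

\title{A short proof of the intermediate disorder limit theorems\\
for directed polymers on the diamond lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the directed polymer with vertex disorder on the diamond lattice with branching number $b$ and segment number $s$. Alberts, Clark and Koci\'c proved two theorems about its normalized partition function when the inverse temperature vanishes with the number $n$ of generations. For $b<s$ and $\beta_n=\hb(b/s)^{n/2}$ there is a universal limit law. For $b=s$ and $\beta_n=\hb/n$ the variance has a critical point $\kappa_b$, and the fluctuations are Gaussian for $\hb\le\kappa_b$. We give a short proof of both theorems. In each case a single orthogonal projection reduces the problem to the classical central limit theorem. The variance is controlled by a convexity inequality when $b<s$, and by one explicit change of variable when $b=s$, which handles the subcritical, critical and supercritical regimes together.
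\end{abstract}

\section{Introduction}

A directed polymer in a random environment is a random path whose law is tilted by independent weights attached to the sites it visits. The strength of the tilt is an inverse temperature $\beta$. One speaks of \emph{weak disorder} when the normalized partition function has a positive limit as the system grows, and of \emph{strong disorder} when it tends to zero. If strong disorder holds for every $\beta>0$, one can look for a nontrivial limit by letting $\beta$ vanish with the size of the system. This is the \emph{intermediate disorder regime}, introduced by Alberts, Khanin and Quastel \cite{AKQ} in dimension $1+1$.

On the \emph{diamond hierarchical lattice} the partition function satisfies an exact recursion \cite{CD,DG}. The lattice depends on a branching number $b$ and a segment number $s$, and Lacoin and Moreno \cite{LM} showed that strong disorder holds for all $\beta>0$ exactly when $b\le s$. Alberts, Clark and Koci\'c \cite{ACK} then studied vanishing $\beta$ in the cases $b<s$ and $b=s$. Their two main theorems are restated in Section~\ref{SecModel}.

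For $b<s$, the proof in \cite{ACK} constructs the limit from a Gaussian coupling of all generations, proves a limit theorem for a model with edge disorder, and transfers it to the vertex model. For $b=s$ it introduces two auxiliary random recursions, a quadratic one for $\hb<\kappa_b$ and a cubic one for $\hb=\kappa_b$, and treats $\hb>\kappa_b$ by a third argument. Both parts need fourth moment estimates and bounds on the derivatives of long compositions of the variance maps.

Later work has extended these results. Alberts and Clark \cite{AC} found finer thresholds for edge disorder with $b=s$, again using a cubic approximation and derivative bounds. Clark \cite{ClarkGMC} realized the $b<s$ limit as the mass of a Gaussian multiplicative chaos, taking the convergence of the discrete model from \cite{ACK}. A non-Gaussian limit in a critical window for $b=s$ was obtained, by longer arguments, in \cite{ClarkMom,ClarkCrit} for edge disorder and in \cite{CL} for vertex disorder. We are not aware of an earlier simplification of the proofs in \cite{ACK}.

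The proof given here cuts the lattice at one generation $m$. It linearizes the partition function inside the resulting blocks when $b<s$, and across the blocks when $b=s$. Both linearizations are orthogonal projections, so the error is a difference of variances. Three observations make the rest short.
\begin{itemize}
\item After the variance is adjusted by one extra vertex weight, the vertex disorder enters its recursion as an additive constant. For $b<s$, convexity then gives a sharp upper bound, and no lower bound is needed.
\item For $b=s$, an explicit function of the variance increases by almost exactly one per generation. All three regimes are read off from this function.
\item For $b=s$, there are exponentially many blocks in $m$. A bound by a constant on the uncentered third moment is therefore enough for the central limit theorem, even at the critical point.
\end{itemize}
No auxiliary random recursions, fourth moments or derivatives of iterated maps appear. From outside we use only the Lindeberg and Lyapunov theorems and two textbook properties of the Wasserstein distance.

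Several ingredients are borrowed. Linearizing on one side of a cut, measuring the error by orthogonality, the limiting variance function, and the arctangent substitution all come from \cite{ACK}. Wasserstein distances were used for these models in \cite{ClarkCrit}, and a general second moment approach to Gaussian limits for polymers is developed in \cite{CC}. The change of variable for $b=s$ is a real version of the approximate Fatou coordinates used to study perturbed parabolic fixed points \cite{Douady,Shishikura}.

Section~\ref{SecModel} defines the model and states the theorems. Section~\ref{SecBasic} contains the variance recursion and the two projections. Sections~\ref{SecLess} and~\ref{SecEqual} treat $b<s$ and $b=s$, and are independent of each other. Two calculus lemmas are proved in Section~\ref{SecCalc}.

\section{The model and the main theorems}\label{SecModel}

Fix integers $b,s\ge2$. The graph $D_0$ is a single edge joining two roots. To obtain $D_{n+1}$ from $D_n$, replace every edge by $b$ parallel branches, each made of $s$ edges in series. Let $\Gamma_n$ be the set of directed paths in $D_n$ from the first root to the second.

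The non-root vertices $a$ carry independent copies $\omega_a$ of a random variable $\omega$ with
\begin{equation}\label{Hyp}
\E[\omega]=0,\qquad \E[\omega^2]=1,\qquad
\lambda(\beta):=\log\E\big[e^{\beta\omega}\big]<\infty\quad\text{for small }\beta>0 .
\end{equation}
The normalized partition function is
\[
W_n(\beta):=\frac1{|\Gamma_n|}\sum_{p\in\Gamma_n}\prod_{a\in p}\xi_a,
\qquad\text{where}\qquad \xi_a:=e^{\beta\omega_a-\lambda(\beta)}
\]
and the product runs over the non-root vertices of $p$. In particular $W_0=1$. Throughout,
\[
\theta:=\frac sb,\qquad M(x):=\frac1b\big[(1+x)^s-1\big],
\]
and $M^m$ is the $m$-fold composition of $M$. The next two statements are Theorems~2.1 and~2.5 of \cite{ACK}.

\begin{theorem}[$b<s$]\label{ThmLess}
There are probability laws $(L_r)_{r>0}$ on $(0,\infty)$, depending only on $b$ and $s$, such that for every $\hb>0$
\[
W_n\big(\hb\,(b/s)^{n/2}\big)\inlaw L_{\hb^2\frac{s-1}{s-b}}\qquad\text{as }n\to\infty .
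\]
They have the following properties.
\begin{enumerate}[I)]
\item $L_r$ has mean $1$ and finite variance $\vv(r)$, where $\vv(\theta r)=M(\vv(r))$ and $\vv(r)/r\to1$ as $r\searrow0$.
\item If the $X^{(i,j)}$ are independent with law $L_r$, then $\frac1b\sum_{i=1}^b\prod_{j=1}^sX^{(i,j)}$ has law $L_{\theta r}$.
\item If $X_r$ has law $L_r$, then $(X_r-1)/\sqrt r$ converges in law to $\cN(0,1)$ as $r\searrow0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The 2015 arXiv version of \cite{ACK} prints $M(r)$ in place of $M(\vv(r))$ in (I). The form above is the one forced by (II). It is also the form derived in Section~4 of \cite{ACK} and quoted in \cite{CL}.
\end{remark}

\begin{theorem}[$b=s$]\label{ThmEqual}
Let $\kappa_b:=\frac{\pi\sqrt b}{\sqrt2\,(b-1)}$. As $n\to\infty$,
\begin{equation}\label{Dichotomy}
\Var\big(W_n(\hb/n)\big)\ \longrightarrow\
\begin{cases}0,&0\le\hb\le\kappa_b,\\ \infty,&\hb>\kappa_b.\end{cases}
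\end{equation}
For $0\le\hb<\kappa_b$,
\begin{equation}\label{SubCLT}
\sqrt n\,\big(W_n(\hb/n)-1\big)\inlaw\cN\big(0,\upsilon_b(\hb)\big),
\qquad \upsilon_b(\hb):=\hb\sqrt{\frac2b}\,\tan\Big(\frac{b-1}{\sqrt{2b}}\,\hb\Big).
\end{equation}
At the critical point, provided that $\E|\omega|^3<\infty$,
\begin{equation}\label{CritCLT}
\sqrt{\log n}\,\big(W_n(\kappa_b/n)-1\big)\inlaw\cN\Big(0,\frac6{b+1}\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{RemThird}
The condition $\E|\omega|^3<\infty$ is automatic if $\lambda$ is finite on both sides of $0$. It is not listed in \cite{ACK}, but the proof there uses the third and fourth moments of $\omega$. Under the one-sided assumption \eqref{Hyp} alone, \eqref{CritCLT} can fail; see Remark~\ref{RemCounter}. We prove a critical central limit theorem for every law satisfying \eqref{Hyp}, with the normalization given in Lemma~\ref{LemVar}(iii), and \eqref{CritCLT} is a special case of it.
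\end{remark}

\section{Notation and basic identities}\label{SecBasic}

We suppress $\beta$ from the notation and write
\[
v_k:=\Var(W_k),\qquad \eps:=\Var(\xi_a)=e^{\lambda(2\beta)-2\lambda(\beta)}-1 .
\]
As usual, $f\sim g$ means $f/g\to1$. The following expansion is proved in Section~\ref{SecCalc}.

\begin{lemma}\label{LemWeights}
As $\beta\searrow0$ we have $\lambda'(\beta)\sim\beta$, $\eps\sim\beta^2$ and $\eps\le\beta^2+O(\beta^3)$. If $\E|\omega|^3<\infty$, then $\eps=\beta^2+O(\beta^3)$.
\end{lemma}

\subsection{Cutting the graph into blocks}

Let $0\le m\le n$, and let $E_m$ be the set of the $(bs)^m$ edges of $D_m$. The graph $D_n$ is $D_m$ with each $g\in E_m$ replaced by a copy of $D_{n-m}$, which we call the \emph{block} $g$. We write $a\in g$ for the non-root vertices of the block and $W_g$ for its normalized partition function. The $W_g$ are independent copies of $W_{n-m}$, and they are independent of the weights on the vertices of $D_m$.

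A uniform path in $D_n$ consists of a uniform path $p$ in $D_m$ and independent uniform paths across the blocks that $p$ uses. Writing $g\triangleleft p$ when $p$ uses the edge $g$, we obtain
\begin{equation}\label{Cut}
W_n=\frac1{|\Gamma_m|}\sum_{p\in\Gamma_m}\ \prod_{a\in p}\xi_a\prod_{g\triangleleft p}W_g .
\end{equation}
A uniform $p\in\Gamma_m$ uses a given edge with probability $b^{-m}$. Let $P(a)$ be the probability that a uniform path across the block $g$ visits $a\in g$. The $j$th step in the construction of the block creates $b(s-1)(bs)^{j-1}$ vertices, each with $P(a)=b^{-j}$. Hence, for $b<s$,
\begin{equation}\label{SumP}
\sum_{a\in g}P(a)^2=\frac{s-1}{s-b}\big(\theta^{n-m}-1\big).
\end{equation}

We also need the polynomial
\[
\Phi_m(x):=\frac1{|\Gamma_m|}\sum_{p\in\Gamma_m}\prod_{g\triangleleft p}x_g,\qquad x=(x_g)_{g\in E_m}.
\]
Note that $\Phi_{m+1}$ is $\Phi_1$ applied to $bs$ copies of $\Phi_m$ in disjoint sets of variables. By induction, if the $X_g$ are i.i.d.\ with mean $1$ and variance $y$, then $\Phi_m(X)$ has mean $1$ and variance $M^m(y)$.

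\subsection{The variance recursion}

By \eqref{Cut} with $m=1$,
\begin{equation}\label{OneStep}
W_{k+1}=\frac1b\sum_{i=1}^b\Pi_i ,
\end{equation}
where the $\Pi_i$ are i.i.d., and each is a product of $s$ copies of $W_k$ and $s-1$ copies of $\xi_a$, all independent. Thus $bv_{k+1}=(1+v_k)^s(1+\eps)^{s-1}-1$. Multiply this by $1+\eps$ and set
\[
u_k:=(1+\eps)(1+v_k)-1\ \ge\ v_k .
\]
The result is the exact recursion
\begin{equation}\label{Urec}
u_0=\eps,\qquad u_{k+1}=M(u_k)+\frac{b-1}b\,\eps .
\end{equation}

\subsection{Two orthogonal projections}

We linearize \eqref{Cut} either inside the blocks or across them. Define
\[
\Lambda_g:=1+\lambda'(\beta)\sum_{a\in g}P(a)\,\omega_a
\qquad\text{and}\qquad
S:=1+b^{-m}\sum_{g\in E_m}(W_g-1).
\]

\begin{lemma}\label{LemProj}
Let $0\le m\le n$.
\begin{enumerate}[i)]
\item $\E\big[(W_n-\Phi_m(\Lambda))^2\big]=v_n-\Var\big(\Phi_m(\Lambda)\big)$.
\item If $b=s$, then $\Var(S)=v_{n-m}$ and $\E\big[(W_n-S)^2\big]=v_n-v_{n-m}$.
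\end{enumerate}
\end{lemma}

\begin{proof}
The variables $W_n$, $\Phi_m(\Lambda)$ and $S$ have mean one. In each part it is therefore enough to check that the variance of the approximation equals its covariance with $W_n$.

(i) Since $\E[\xi_a\omega_a]=\lambda'(\beta)$, we have $\E[W_g\omega_a]=\lambda'(\beta)P(a)$ for $a\in g$. Hence $\E[W_g\Lambda_g]=\E[\Lambda_g^2]=:c$. Using \eqref{Cut}, expand $\E[W_n\Phi_m(\Lambda)]$ and $\E[\Phi_m(\Lambda)^2]$ as averages over pairs $p,q\in\Gamma_m$. In both, each edge common to $p$ and $q$ contributes a factor $c$, and all other factors have mean one. The two expectations are therefore equal.

(ii) By \eqref{Cut}, the conditional expectation of $W_n$ given the disorder in the block $g$ is $1+b^{-m}(W_g-1)$. There are $b^{2m}$ blocks, so $\Cov(W_n,S)=v_{n-m}=\Var(S)$.
\end{proof}

\section{The limit law in the $b<s$ case}\label{SecLess}

In this section $\theta>1$. Since $M'\ge\theta$ on $[0,\infty)$,
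\begin{equation}\label{Convex}
M(x)+\theta y\le M(x+y)\qquad\text{for }x,y\ge0 .
\end{equation}
In particular $M(y)\ge\theta y$, so the following limit is nondecreasing in $m$:
\[
\vv(r):=\lim_{m\to\infty}M^m\big(r\theta^{-m}\big),\qquad r>0 .
\]

\subsection{An upper bound for the variance}

\begin{lemma}\label{LemV}
The function $\vv$ is finite and continuous, and $\vv(\theta r)=M(\vv(r))$. There is a $C>0$ such that $r\le\vv(r)\le r+Cr^2$ for $r\le1/C$. Moreover, for all $n$,
\begin{equation}\label{Upper}
v_n\le\vv\Big(\frac{s-1}{s-b}\,\theta^n\eps\Big).
\end{equation}
\end{lemma}

\begin{proof}
The functional equation and the bound $\vv(r)\ge r$ follow from the definition. Choose $K$ with $M(x)\le\theta x+Kx^2$ on $[0,1]$, and then $C\ge2$ with $C\theta(\theta-1)\ge4K$. Put $f(y):=y+Cy^2$. For $0\le y\le1/C$ we have $f(y)\le2y\le1$, and so
\[
M(f(y))\le\theta y+(C\theta+4K)y^2\le f(\theta y).
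\]
Iterating gives $M^m(r\theta^{-m})\le M^m(f(r\theta^{-m}))\le f(r)$ for $r\le1/C$. The functional equation now shows that $\vv$ is finite everywhere. It is a limit of convex functions, hence convex and continuous on $(0,\infty)$.

For \eqref{Upper}, let $c:=\frac{b-1}{s-b}\eps$, so that $\frac{b-1}b\eps+c=\theta c$. By \eqref{Urec} and \eqref{Convex},
\[
u_{k+1}+c=M(u_k)+\theta c\le M(u_k+c).
\]
Therefore $v_n\le u_n+c\le M^n(\eps+c)\le\vv\big(\theta^n(\eps+c)\big)$, and $\eps+c=\frac{s-1}{s-b}\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmLess}}

Let $d(X,Y)$ be the quadratic Wasserstein distance between the laws of $X$ and $Y$, that is, the infimum of $\|X-Y\|_{L^2}$ over all couplings. It is a complete metric on the laws with finite second moment. Convergence in $d$ is equivalent to weak convergence together with convergence of second moments. See \cite[Theorems~6.9 and~6.18]{Villani}.

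Fix $r>0$. Define $\hb$ by $r=\hb^2\frac{s-1}{s-b}$ and take $\beta=\beta_n:=\hb\,\theta^{-n/2}$. With independent standard normal variables $G_g$, set
\[
Y_m(r):=\Phi_m\Big(\big(1+\sqrt{r\theta^{-m}}\,G_g\big)_{g\in E_m}\Big),
\qquad
\delta_m(r):=\Big(\vv(r)-M^m\big(r\theta^{-m}\big)\Big)^{1/2}.
\]
Then $\delta_m(r)\to0$ as $m\to\infty$. The whole theorem will follow from the estimate
\begin{equation}\label{Key}
\limsup_{n\to\infty}\,d\big(W_n(\beta_n),Y_m(r)\big)\le\delta_m(r)\qquad\text{for every }m\ge0 .
\end{equation}

To prove it, fix $m$ and let $n\to\infty$. The variable $\Lambda_g-1$ is a linear combination of independent copies of $\omega$, with coefficients at most $\lambda'(\beta_n)\to0$. By \eqref{SumP} and Lemma~\ref{LemWeights}, its variance tends to $r\theta^{-m}$. Lindeberg's theorem shows that it converges in law to $\cN(0,r\theta^{-m})$. The $\Lambda_g$ are independent and $\Phi_m$ is a fixed polynomial, so $\Phi_m(\Lambda)$ converges in law to $Y_m(r)$. Its mean is one, and its variance $M^m(\Var\Lambda_g)$ tends to $M^m(r\theta^{-m})=\Var Y_m(r)$. Thus $d(\Phi_m(\Lambda),Y_m(r))\to0$.

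On the other hand, $\limsup_n v_n\le\vv(r)$ by Lemmas~\ref{LemWeights} and~\ref{LemV}. Lemma~\ref{LemProj}(i) then gives $\limsup_n\|W_n-\Phi_m(\Lambda)\|_{L^2}\le\delta_m(r)$, and \eqref{Key} follows.

By \eqref{Key} and the triangle inequality, the laws of $W_n(\beta_n)$ form a Cauchy sequence for $d$. Its limit $L_r$ satisfies
\begin{equation}\label{KeyLimit}
d\big(L_r,Y_m(r)\big)\le\delta_m(r)\qquad\text{for every }m\ge0 .
\end{equation}
So $L_r$ is also the limit of $Y_m(r)$ as $m\to\infty$, and it does not depend on the law of $\omega$. We now read off its properties.

\medskip\noindent
(I) Means and variances converge under $d$, so $L_r$ has mean $1$ and variance $\vv(r)$. The properties of $\vv$ are in Lemma~\ref{LemV}.

\smallskip\noindent
(II) The variable $Y_{m+1}(\theta r)$ is distributed as $\Phi_1$ applied to $bs$ independent copies of $Y_m(r)$. Let $m\to\infty$.

\smallskip\noindent
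(III) For small $r$, the case $m=0$ of \eqref{KeyLimit} gives
\[
d\Big(\frac{X_r-1}{\sqrt r},\,\cN(0,1)\Big)^2\le\frac{\vv(r)-r}r\le Cr .
\]

Finally, $L_r$ is carried by $[0,\infty)$ because $W_n\ge0$. Let $z(r):=L_r(\{0\})$. Chebyshev's inequality gives $z(r)\le\vv(r)$, and (II) gives $z(\theta r)\le(s\,z(r))^b$, which is at most $z(r)$ whenever $z(r)\le s^{-2}$. For all large $m$ we therefore have $z(r)\le z(r\theta^{-m})\le\vv(r\theta^{-m})$. Hence $z(r)=0$. \qed

\section{Variance and fluctuations in the $b=s$ case}\label{SecEqual}

The case $\hb=0$ is trivial, so fix $\hb>0$ and take $\beta=\hb/n$. The quantities $\eps$, $u_k$ and $v_k$ now depend on $n$. All constants are uniform in $n$ and in $k\le n$, and $n$ is taken large.

\subsection{Counting generations}

Set
\[
x_k:=\frac{b-1}2\,u_k,\qquad \eta:=\frac{b-1}{\sqrt{2b}}\sqrt\eps,\qquad \alpha:=\frac{b+1}{3(b-1)}\in(0,1].
\]
Expanding $M$ turns \eqref{Urec} into $x_0=\frac b{b-1}\eta^2$ and
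\begin{equation}\label{Xrec}
x_{k+1}=x_k+h(x_k),\qquad h(x):=\eta^2+x^2+(1-\alpha)x^3+x^4R(x),
\end{equation}
where $R$ is a polynomial with nonnegative coefficients depending only on $b$. Lemma~\ref{LemWeights} gives $n\eta\to\frac{b-1}{\sqrt{2b}}\hb$. Since $v_n=(u_n-\eps)/(1+\eps)$ and $u_n\ge n\eps/2$, we also have
\begin{equation}\label{VandX}
v_n\sim u_n=\frac2{b-1}\,x_n\qquad\text{and}\qquad v_n\ge\frac cn\quad\text{for some }c>0 .
\end{equation}

The number of generations needed to reach the value $x$ is measured by
\[
F(x):=\int_0^x\frac{1+\alpha y}{\eta^2+y^2}\,dy
=\frac1\eta\arctan\frac x\eta+\frac\alpha2\log\Big(1+\frac{x^2}{\eta^2}\Big).
\]
The term $\alpha y$ is chosen to cancel the error of order $x$ in one step of \eqref{Xrec}. This is the content of the next lemma, a Taylor expansion carried out in Section~\ref{SecCalc}.

\begin{lemma}\label{LemClock}
For each $L>0$ there is a $C$, depending only on $b$ and $L$, such that
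\[
\big|F(x+h(x))-F(x)-1\big|\le C(x^2+\eta)\qquad\text{for }0\le x\le L\text{ and }0<\eta\le1 .
\]
\end{lemma}

\begin{lemma}\label{LemVar}
Let $\Delta_n:=\frac\pi{2\eta}-n=\frac{\kappa_b}{\sqrt\eps}-n$. As $n\to\infty$:
\begin{enumerate}[i)]
\item If $\hb>\kappa_b$, then $v_n\to\infty$.
\item If $\hb<\kappa_b$, then $nv_n\to\upsilon_b(\hb)$.
\item If $\hb=\kappa_b$, then $\Delta_n$ is bounded below and
\[
v_n\sim\frac6{(b+1)\log n+3(b-1)\Delta_n}\ \longrightarrow\ 0 .
\]
If in addition $\E|\omega|^3<\infty$, then $\Delta_n$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{LemWeights}, $\Delta_n/n\to\kappa_b/\hb-1$. The same lemma gives the two bounds on $\Delta_n$ stated in (iii).

Fix $L>0$, and suppose that $1\le k\le n$ and $x_{k-1}\le L$. The sequence $(x_j)$ increases and $x_j^2\le x_{j+1}-x_j$, so $\sum_{j<k}x_j^2\le x_k\le L+h(L)$. Also $k\eta=O(1)$ and $F(x_0)=O(1)$. Summing Lemma~\ref{LemClock} over $j<k$ gives
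\begin{equation}\label{Clock}
F(x_k)=k+O(1)\qquad\text{whenever }1\le k\le n\text{ and }x_{k-1}\le L .
\end{equation}
Since $\arctan t=\frac\pi2-\arctan\frac1t$ for $t>0$, we also have
\begin{equation}\label{FL}
F(L)-n=\Delta_n+\alpha\log n+O(1).
\end{equation}

If $\hb>\kappa_b$, then \eqref{FL} tends to $-\infty$. But $x_n\le L$ would give $F(L)\ge F(x_n)=n+O(1)$ by \eqref{Clock}. Thus $x_n>L$ for large $n$. As $L$ is arbitrary, (i) follows from \eqref{VandX}.

If $\hb\le\kappa_b$, take $L=1$. Now \eqref{FL} tends to $+\infty$. If there were a first $k\le n$ with $x_k>1$, then \eqref{Clock} would give $F(1)\le F(x_k)\le n+O(1)$, which is false for large $n$. Hence $x_n\le1$, and
\begin{equation}\label{Final}
F(x_n)=n+O(1).
\end{equation}

For $\hb<\kappa_b$, multiply \eqref{Final} by $\eta$ to get
\[
\arctan\frac{x_n}\eta=n\eta+O(\eta\log n)\ \longrightarrow\ \frac{b-1}{\sqrt{2b}}\,\hb<\frac\pi2 .
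\]
Since $nv_n\sim\frac2{b-1}\,(n\eta)\,(x_n/\eta)$, this proves (ii).

For $\hb=\kappa_b$, write \eqref{Final} as
\[
\frac1\eta\arctan\frac\eta{x_n}=\Delta_n+\frac\alpha2\log\Big(1+\frac{x_n^2}{\eta^2}\Big)+O(1).
\]
The right side is $o(n)$, which forces $\eta/x_n\to0$. The equation therefore becomes
\[
\frac{1+o(1)}{x_n}+\alpha\log\frac1{x_n}=\Delta_n+\alpha\log n+O(1).
\]
Here the right side tends to infinity. So $1/x_n\to\infty$, the logarithm on the left is negligible, and $1/x_n\sim\Delta_n+\alpha\log n$. With \eqref{VandX}, this is (iii).
\end{proof}

\subsection{One central limit theorem for all $\hb\le\kappa_b$}

\begin{lemma}\label{LemCLT}
If $v_n\to0$, then $(W_n-1)/\sqrt{v_n}$ converges in law to $\cN(0,1)$.
\end{lemma}

\begin{proof}
We first show that, for large $n$,
\begin{equation}\label{Third}
\E[W_k^3]\le1+\frac1b\qquad\text{for all }k\le n .
\end{equation}
This holds for $k=0$; assume it for some $k<n$. Any $X$ with mean one satisfies $\E[X^3]=1+3\Var(X)+\E[(X-1)^3]$, and third central moments add over independent summands. Thus \eqref{OneStep} gives
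\[
\E[W_{k+1}^3]=1+3v_{k+1}+\frac{\E[(\Pi_1-1)^3]}{b^2}
\le1+3v_n+\frac{\E[\Pi_1^3]-1}{b^2}
\le1+3v_n+\frac{e\,\E[\xi_a^3]^{b-1}-1}{b^2},
\]
where we used $v_{k+1}\le v_n$ and $\E[W_k^3]^b\le(1+1/b)^b<e$. The last expression does not depend on $k$. Since $\E[\xi_a^3]=e^{\lambda(3\beta)-3\lambda(\beta)}\to1$, it tends to $1+(e-1)/b^2<1+1/b$. This closes the induction. As $W_k\ge0$, it follows that $\E|W_k-1|^3\le1+\E[W_k^3]\le3$.

Now cut the graph at
\[
m:=\big\lceil v_n^{-1/2}\big\rceil .
\]
Then $m\to\infty$ and $mv_n\to0$. By \eqref{VandX} we have $m=O(\sqrt n)$, so $m\le n$, and also $\eps=O(n^{-2})=O(v_n^2)$. Hence \eqref{Urec} gives, for $k<n$,
\[
0\le v_{k+1}-v_k\le u_{k+1}-u_k\le C(u_n^2+\eps)\le C'v_n^2 .
\]
By Lemma~\ref{LemProj}(ii),
\begin{equation}\label{Close}
\frac{\E[(W_n-S)^2]}{v_n}=1-\frac{v_{n-m}}{v_n}\le C'mv_n\ \longrightarrow\ 0 .
\end{equation}
The variable $S-1$ is a sum of $b^{2m}$ independent centered terms $b^{-m}(W_g-1)$, and its variance is $v_{n-m}\sim v_n\ge m^{-2}$. Its Lyapunov ratio is
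\[
\frac{b^{2m}\,b^{-3m}\,\E|W_{n-m}-1|^3}{v_{n-m}^{3/2}}=O\big(m^3b^{-m}\big)\ \longrightarrow\ 0 .
\]
So $(S-1)/\sqrt{v_n}$ converges in law to $\cN(0,1)$, and \eqref{Close} transfers this to $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEqual}]
Lemma~\ref{LemVar} gives \eqref{Dichotomy}. For $0<\hb\le\kappa_b$ we may then apply Lemma~\ref{LemCLT}. Together with part (ii) of Lemma~\ref{LemVar} it gives \eqref{SubCLT}, and together with part (iii) it gives \eqref{CritCLT}.
\end{proof}

\begin{remark}\label{RemCounter}
The two lemmas show that, under \eqref{Hyp} alone, \eqref{CritCLT} holds if and only if $\Delta_n=o(\log n)$. Here is a law for which this fails. Let $\omega$ be bounded above, with mean zero, variance one, and density $c|x|^{-7/2}$ near $-\infty$. As $t\searrow0$,
\[
1-\lambda''(t)=\E\big[\omega^2(1-e^{t\omega})\big]+O(t^2)\sim c\sqrt t\int_0^\infty y^{-3/2}(1-e^{-y})\,dy .
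\]
By \eqref{Double} below, $1-\eps/\beta^2$ is then positive and of order $\sqrt\beta$. So $\Delta_n$ is of order $\sqrt n$, the critical variance is of order $n^{-1/2}$, and the left side of \eqref{CritCLT} tends to $0$ in $L^2$.
\end{remark}

\section{Two calculus proofs}\label{SecCalc}

\begin{proof}[Proof of Lemma~\ref{LemWeights}]
Choose $t_0>0$ with $\lambda(2t_0)<\infty$. For $0\le t\le t_0$ we have $|\omega|^je^{t\omega}\le|\omega|^j(1+e^{t_0\omega})$. By dominated convergence $\lambda$ is $C^2$ on $[0,t_0]$, and it is $C^3$ there if $\E|\omega|^3<\infty$. Moreover $\lambda(0)=\lambda'(0)=0$ and $\lambda''(0)=1$, so $\lambda'(\beta)\sim\beta$. Since $\E[e^{t\omega}]\ge1$,
\[
\lambda''(t)\le\E\big[\omega^2e^{t\omega}\big]\le1+t\,\E\big[\max(\omega,0)^3e^{t_0\omega}\big].
\]
Thus $\lambda''(t)=1+o(1)$ and $\lambda''(t)\le1+O(t)$, and in the $C^3$ case $\lambda''(t)=1+O(t)$. The claims about $\eps$ follow by inserting these into
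\begin{equation}\label{Double}
\log(1+\eps)=\lambda(2\beta)-2\lambda(\beta)=\int_0^\beta\!\!\int_0^\beta\lambda''(t+t')\,dt\,dt' .
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemClock}]
Put $q:=\eta^2+x^2$ and $\rho:=h(x)/q$. We have $x^4/q\le x^2$ and $x^3/q=x-x\eta^2/q=x+O(\eta)$. Hence
\[
\rho=1+(1-\alpha)x+O(x^2+\eta),
\]
and in particular $\rho$ is bounded. Next, with $Q:=\eta^2+y^2$,
\[
F'(y)=\frac{1+\alpha y}Q,\qquad
F''(y)=\frac\alpha Q-\frac{2y(1+\alpha y)}{Q^2},\qquad
F'''(y)=-\frac{2+6\alpha y}{Q^2}+\frac{8y^2(1+\alpha y)}{Q^3}.
\]
Since $y^2\le Q$ and $Q$ increases with $y$, it follows that $F''(x)=-2x/q^2+O(1/q)$, and that $F'''(y)=O(q^{-2})$ for $x\le y\le x+h(x)$. Taylor's formula with increment $h(x)=\rho q$ now gives
\begin{align*}
F(x+h(x))-F(x)&=(1+\alpha x)\rho-x\rho^2+O(q)\\
&=1+\alpha x+(1-\alpha)x-x+O(x^2+\eta)\ =\ 1+O(x^2+\eta).\qedhere
\end{align*}
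\end{proof}

\end{document}
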